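\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cfin}{C^*_{\mathrm{fin}}}

\title{Operator norm stability of arbitrary graph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which countable graphs have an operator norm stable (matricially semiprojective) C*-algebra, with no restriction on the number of vertices. The criterion is expressed by counting paths. We also show that it is equivalent to weak semiprojectivity of the largest finite quotient, and so obtain all weakly semiprojective quasidiagonal graph C*-algebras.
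\end{abstract}

\maketitle

\section{Introduction}

A C*-algebra is \emph{operator norm stable}, or \emph{matricially semiprojective}, if matrices that almost satisfy its relations can be perturbed slightly to matrices that satisfy them exactly. In this paper we decide, for every countable graph $G$, whether the graph C*-algebra $C^*(G)$ has this property.

The unital case, that of finitely many vertices, is understood. Eilers and Katsura \cite{EK} settled semiprojectivity and weak semiprojectivity for such graphs. Bellier and Shulman \cite{BS} then used amalgamated free products to prove that a unital $C^*(G)$ is matricially semiprojective exactly when a certain subgraph $\tilde G$ is finite. They also characterized the unital graph C*-algebras that are residually finite-dimensional (RFD). Bellier \cite{Be} has since extended the RFD theorem to all countable graphs, and Gon\c{c}alves and Royer \cite{GR} have studied it for ultragraphs. To our knowledge, the stability theorem has not been extended beyond the unital case.\footnote{The papers \cite{Be,BS} belong to Bellier's doctoral project. We have not seen the thesis itself.}

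Our criterion needs a little notation. Let $H$ be the smallest hereditary and saturated set of vertices that contains the source of every entry to a cycle. Let $\tilde G$ be the graph left when $H$ is deleted from $G$. A \emph{root} is a vertex of $\tilde G$ that lies on a cycle, or is a source of $G$, or receives infinitely many edges in $G$. For $w,v\in\tilde G^0$, let $n(w,v)$ be the number of paths from $w$ to $v$ without repeated vertices, and put $n(w)=\sum_v n(w,v)$.

\bigskip

\noindent{\bf Theorem} (Theorem \ref{main}) {\it For a countable graph $G$ the following are equivalent.
\begin{enumerate}
\item $C^*(G)$ is matricially semiprojective.
\item $C^*(G)$ is weakly semiprojective with respect to all finite C*-algebras.
\item The largest finite quotient of $C^*(G)$ is weakly semiprojective.
\item The following two conditions hold.
\begin{itemize}
\item[(A)] $n(w)<\infty$ for every $w\in\tilde G^0$.
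\item[(B)] For each finite $S\subset\tilde G^0$, all but finitely many $w\in\tilde G^0$ admit a list of roots $t_1,\dots,t_k$, possibly empty or with repetitions, such that
$$\sum_{i=1}^k n(t_i,v)=n(w,v)\ \text{ for all } v\in S,\qquad \sum_{i=1}^k n(t_i)\le n(w).$$
\end{itemize}
\end{enumerate}}

\bigskip

With finitely many vertices, (B) is vacuous and (A) says that $\tilde G$ is finite, so we recover the theorem of Bellier and Shulman. Their theorem is not used in the proof.

Schafhauser \cite{Sc} showed that $C^*(G)$ is quasidiagonal exactly when no cycle has an entry. In that case the quotient in (3) is $C^*(G)$ itself, so (A) and (B) also characterize weak semiprojectivity. For general graphs, finiteness of $\tilde G$ characterizes a stronger property, namely semiprojectivity of the largest finite quotient (Corollary \ref{sp}).

Condition (B) has no counterpart in \cite{BS} or \cite{Be}. The criteria there depend only on reachability and on which sets of edges are finite. The next theorem shows that no criterion of that kind can describe stability in general. For integers $a,b\ge1$, let $G_{a,b}$ be the graph in Figure \ref{comb}.

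\begin{figure}[ht]
\begin{tikzcd}
u_0\arrow[d,"b"] & u_1\arrow[d,"b"] & u_2\arrow[d,"b"] & \\
v_0 & v_1\arrow[l,"a"] & v_2\arrow[l,"a"] & \cdots\arrow[l,"a"]
\end{tikzcd}
\caption{The graph $G_{a,b}$ has $a$ edges from $v_{j+1}$ to $v_j$ and $b$ edges from $u_j$ to $v_j$, for each $j\ge0$.}
\label{comb}
\end{figure}

\bigskip

\noindent{\bf Theorem} (Theorem \ref{arith}) {\it Every $C^*(G_{a,b})$ is an RFD AF-algebra. It is matricially semiprojective if and only if $a\le b$ and every prime factor of $b$ divides $a$.}

\bigskip

These examples also show why the free product argument of \cite{BS} does not carry over (Remark \ref{amalgam}). We instead decompose finite pieces of the algebra into matrix blocks, and use (B) to map the whole algebra back into these blocks.

\section{Preliminaries}

\subsection{Graph C*-algebras}

We follow the conventions of \cite{R,BS}. All graphs $E=(E^0,E^1,r,s)$ are countable. A vertex $v$ is a \emph{source} if $r^{-1}(v)$ is empty, and is \emph{regular} if $r^{-1}(v)$ is finite and non-empty.

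Let $V$ be a set of regular vertices. An \emph{$(E,V)$-family} consists of mutually orthogonal projections $p_v$, $v\in E^0$, and partial isometries $s_e$, $e\in E^1$, with mutually orthogonal ranges, such that
$$s_e^*s_e=p_{s(e)},\qquad s_es_e^*\le p_{r(e)}\qquad(e\in E^1),$$
\begin{equation}\label{CK}
p_v=\sum_{r(e)=v}s_es_e^*\qquad(v\in V).
\end{equation}
The universal C*-algebra of such a family is the \emph{relative graph C*-algebra} $C^*(E,V)$ of \cite{MT}. When $V$ contains all regular vertices, it is $C^*(E)$.

Paths are written from right to left: $\mu=e_k\cdots e_1$ with $s(e_{i+1})=r(e_i)$ goes from $s(\mu)=s(e_1)$ to $r(\mu)=r(e_k)$. Vertices are paths of length $0$. Put $s_\mu=s_{e_k}\cdots s_{e_1}$ and $s_v=p_v$. The relations give
\begin{equation}\label{prod}
s_\mu^*s_\nu=\begin{cases}s_\kappa&\text{if }\nu=\mu\kappa,\\ s_\kappa^*&\text{if }\mu=\nu\kappa,\\ 0&\text{otherwise.}\end{cases}
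\end{equation}

A \emph{cycle} is a path $c=e_k\cdots e_1$, $k\ge1$, with $r(c)=s(c)$ and with $s(e_1),\dots,s(e_k)$ distinct. An \emph{entry} to $c$ is an edge outside $c$ whose range is a vertex of $c$. A path is \emph{simple} if it visits no vertex twice. We write $P(w)$ for the set of simple paths starting at $w$, including $w$ itself, and
$$n(w)=\sharp P(w),\qquad n(w,v)=\sharp\{\mu\in P(w)\mid r(\mu)=v\}.$$

A set $X\subset E^0$ is \emph{closed} if $s(e)\in X$ implies $r(e)\in X$, and \emph{hereditary} if $r(e)\in X$ implies $s(e)\in X$. It is \emph{saturated} if it contains every regular $v$ with $s(r^{-1}(v))\subset X$.

\subsection{Finite C*-algebras}

A C*-algebra is \emph{finite} if $uu^*\le u^*u$ implies $uu^*=u^*u$ for each of its partial isometries $u$. We write $\prod B_k$ for the bounded sequences and $\bigoplus B_k$ for the null sequences with $k$-th entry in $B_k$. The next fact is standard.

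\begin{lemma}\label{finite}
If all $B_k$ are finite, then so is $\prod B_k/\bigoplus B_k$.
\end{lemma}

\begin{proof}
Let $p=u^*u$ be a projection with $uu^*\le p$. Lift $p$ to a sequence of projections $p_k$, and lift $u=pup$ to a sequence $x_k\in p_kB_kp_k$. Then $\|x_k^*x_k-p_k\|\to0$. So for large $k$ the element $u_k=x_k(x_k^*x_k)^{-1/2}$ is an isometry of $p_kB_kp_k$, and $\|u_k-x_k\|\to0$. Finiteness gives $u_ku_k^*=p_k$, whence $uu^*=p$.
\end{proof}

\subsection{Matricial semiprojectivity}

Homomorphisms are $*$-homomorphisms and need not be unital. Representations may be degenerate.

A separable C*-algebra $A$ is \emph{weakly semiprojective with respect to} a class $\mathcal B$ if every homomorphism $A\to\prod B_k/\bigoplus B_k$, with all $B_k\in\mathcal B$, lifts to a homomorphism $A\to\prod B_k$. Taking all C*-algebras for $\mathcal B$ defines \emph{weak semiprojectivity}. Taking the finite-dimensional ones defines \emph{matricial semiprojectivity}. The algebra $A$ is \emph{semiprojective} if, for any increasing sequence of ideals $I_k$ of any $B$, every homomorphism $A\to B/\overline{\bigcup I_k}$ lifts to some $B/I_k$.

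Semiprojective algebras are weakly semiprojective. Finite direct sums of algebras $M_n$ and $M_n\otimes C(\mathbb T)$ are semiprojective (\cite[Section 2]{Bl}, \cite[Chapter 14]{L1}). We also need a version of the familiar approximate retract argument; compare \cite{L2}.

\begin{lemma}\label{retract}
Let $A$ be generated by $a_1,a_2,\dots$. Suppose that for each $m$ there are a semiprojective C*-algebra $C_m$ and homomorphisms $\rho_m\colon A\to C_m$ and $\iota_m\colon C_m\to A$ with $\iota_m\rho_m(a_j)=a_j$ for $j\le m$. Then $A$ is weakly semiprojective.
\end{lemma}

\begin{proof}
Let $\varphi\colon A\to\prod B_k/\bigoplus B_k$ be a homomorphism, and let $(b_{j,k})_k$ represent $\varphi(a_j)$. Lift $\varphi\iota_m$ and compose the lift with $\rho_m$. This gives homomorphisms $\psi_{m,k}\colon A\to B_k$ with $\lim_k\|\psi_{m,k}(a_j)-b_{j,k}\|=0$ for $j\le m$. Choose $k_1<k_2<\cdots$ so that these $m$ norms are less than $1/m$ when $k\ge k_m$. Put $\psi_k=\psi_{m,k}$ for $k_m\le k<k_{m+1}$, and $\psi_k=0$ for $k<k_1$. Then $(\psi_k)$ lifts $\varphi$.
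\end{proof}

\section{A decomposition theorem}

\begin{definition}
A pair $(E,V)$ is \emph{tight} if no cycle of $E$ has an entry and $V$ is a set of regular vertices containing all vertices that lie on cycles. A \emph{root} of the pair is a vertex that lies on a cycle or does not belong to $V$.
\end{definition}

In this section $(E,V)$ is a tight pair. A vertex $w$ on a cycle receives exactly one edge. Hence only one cycle starts at $w$, and we call it $c_w$.

\begin{lemma}\label{paths}
\begin{enumerate}
\item A path that ends on a cycle runs along that cycle. In particular, if $w$ is not on a cycle, then every path from $w$ avoids all cycles and is simple.
\item If $\mu\in P(w)$ and $s(e)=r(\mu)$, then either $e\mu\in P(w)$, or $w$ lies on a cycle and $e\mu=c_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Follow the path backwards. At each step the only incoming edge is that of the cycle. For the last assertion, note that a vertex visited twice lies on a cycle.

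(2) If $e\mu$ is not simple, then it visits $r(e)$ twice, so $r(e)$ lies on a cycle. By (1), $e\mu$ runs along this cycle. Its first repetition is therefore the return to $w$.
\end{proof}

\subsection{The block of a vertex}

Suppose $n(w)<\infty$. Let $\eps_{\mu,\nu}$, $\mu,\nu\in P(w)$, be the matrix units of $M_{n(w)}=B(\ell^2(P(w)))$. Put
$$D_w=\begin{cases}M_{n(w)}\otimes C(\mathbb T)&\text{if $w$ lies on a cycle,}\\ M_{n(w)}&\text{otherwise.}\end{cases}$$
In the first case we also write $\eps_{c_w,\nu}=\eps_{w,\nu}\otimes z$, where $z$ is the identity function on $\mathbb T$. By Lemma \ref{paths} we can define elements of $D_w$ by
$$p_v^w=\sum_{\mu\in P(w),\ r(\mu)=v}\eps_{\mu,\mu},\qquad s_e^w=\sum_{\mu\in P(w),\ r(\mu)=s(e)}\eps_{e\mu,\mu}.$$
The projection $p_v^w$ has rank $n(w,v)$.

\begin{lemma}\label{family}
The elements $p_v^w,s_e^w$ form an $(E,V\setminus\{w\})$-family. If $w$ is a root, they form an $(E,V)$-family.
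\end{lemma}

\begin{proof}
Consider the pairs $(e,\mu)$ with $\mu\in P(w)$ and $s(e)=r(\mu)$. The map $(e,\mu)\mapsto e\mu$ is injective. Its image is $P(w)\setminus\{w\}$, together with $c_w$ if $w$ lies on a cycle. It follows that $(s_e^w)^*s_f^w=\delta_{e,f}\,p^w_{s(e)}$. It also follows that $\sum_{r(e)=v}s_e^w(s_e^w)^*=p_v^w$, except when $v=w$ and $w$ is not on a cycle, in which case the sum is $0$. A root that is not on a cycle lies outside $V$, so for a root this exception does not affect \eqref{CK}.
\end{proof}

Taking ranks, we get for each root $t$ with $n(t)<\infty$ and each vertex $v$
\begin{equation}\label{count}
\sum_{r(e)=v}n(t,s(e))\le n(t,v),\quad\text{with equality if }v\in V.
\end{equation}

\subsection{Decomposition over a finite closed set}

Let $T$ be a finite closed set of vertices with $n(w)<\infty$ for all $w\in T$. Only finitely many edges start in $T$, because each edge is a simple path or the only loop at its vertex. A cycle that meets $T$ is contained in $T$. Let $T_*$ consist of one vertex from each such cycle and of all vertices of $T$ that are not on cycles. For $w\in T_*$, define a projection $q_w\in C^*(E,V)$ by
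$$q_w=\begin{cases}p_w&\text{if $w$ lies on a cycle,}\\[2pt] p_w-\sum_{r(e)=w,\ s(e)\in T}s_es_e^*&\text{otherwise.}\end{cases}$$
The following theorem adapts the usual matrix unit construction for finite graphs (\cite[Prop.~1.18]{R}; see also \cite{Sc}).

\begin{theorem}\label{decomp}
\begin{enumerate}
\item The projections $s_\mu q_ws_\mu^*$, where $w\in T_*$ and $\mu\in P(w)$, are mutually orthogonal, and
\begin{equation}\label{sum}
p_v=\sum_{w\in T_*}\ \sum_{\mu\in P(w),\ r(\mu)=v}s_\mu q_ws_\mu^*\qquad(v\in T).
\end{equation}
\item There is a homomorphism $\iota\colon\bigoplus_{w\in T_*}D_w\to C^*(E,V)$ that vanishes on $D_w$ whenever $q_w=0$ and satisfies
$$\iota\big((p_v^w)_w\big)=p_v,\qquad\iota\big((s_e^w)_w\big)=s_e\qquad\text{whenever }v,s(e)\in T.$$
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Claim:} If $w,w'\in T_*$, $\mu\in P(w)$ and $\nu\in P(w')$, then $q_ws_\mu^*s_\nu q_{w'}=\delta_{\mu,\nu}\,q_w$.

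\medskip

{\it Proof of Claim.} The case $\mu=\nu$ is clear. By \eqref{prod} and symmetry, it remains to consider $\nu=\mu\kappa$ with $\kappa$ of positive length. Then $\kappa$ is a simple path from $w'$ to $w$, so $w'\ne w$. If $w$ were on a cycle, then $w'$ would be on the same cycle by Lemma \ref{paths}, contrary to the choice of $T_*$. So $w$ is not on a cycle. The edge $e$ of $\kappa$ with range $w$ starts in $T$, since $T$ is closed. Hence $q_ws_e=0$ and $q_ws_\kappa=0$, which proves the Claim.

\medskip

(1) Orthogonality follows from the Claim. Suppose $v\in T$ lies on a cycle. Then the sum in \eqref{sum} has the single term $s_\mu s_\mu^*$, where $\mu$ is the arc from the chosen vertex of that cycle to $v$. By \eqref{CK}, each edge $e$ of the cycle satisfies $s_es_e^*=p_{r(e)}$, so this term equals $p_v$.

For the other $v\in T$ we use induction on the number of vertices of $T$ from which $v$ can be reached. If $r(e)=v$, this number is smaller for $s(e)$, because $v$ is not on a cycle. So we may substitute \eqref{sum} for each $p_{s(e)}$ in
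$$p_v=q_v+\sum_{r(e)=v,\ s(e)\in T}s_ep_{s(e)}s_e^*.$$
The paths $e\mu$ that appear are simple by Lemma \ref{paths}(2). Every simple path of positive length from $T_*$ to $v$ appears exactly once, and $q_v$ is the term of the path $v$. This proves \eqref{sum}.

(2) If $w$ is not on a cycle, put $\iota(\eps_{\mu,\nu})=s_\mu q_ws_\nu^*$. If $w$ is on a cycle, then $s_{c_w}$ is a unitary of $p_wC^*(E,V)p_w$, and we put $\iota(\eps_{\mu,\nu}\otimes f)=s_\mu f(s_{c_w})s_\nu^*$. By the Claim, $\iota$ is a homomorphism. In all cases, including $e\mu=c_w$, we have $\iota(\eps_{e\mu,\mu})=s_es_\mu q_ws_\mu^*$. Both formulas now follow from \eqref{sum}.
\end{proof}

\begin{corollary}\label{ranks}
Let $\pi\colon C^*(E,V)\to M_N$ be a homomorphism. Then $n(w)<\infty$ whenever $\pi(p_w)\ne0$. Moreover, there is a list of roots $t_1,\dots,t_k$ such that
$$\rank\pi(p_v)=\sum_in(t_i,v)\ \text{ for all }v\in E^0,\qquad\sum_in(t_i)\le N.$$
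\end{corollary}

\begin{proof}
The set $T=\{v\mid\pi(p_v)\ne0\}$ is finite and closed. Let $w\in T$. By \eqref{prod}, the projections $\pi(s_\mu s_\mu^*)$, $\mu\in P(w)$, are mutually orthogonal. Each is equivalent to $\pi(p_w)$, so $n(w)\le N$. Thus Theorem \ref{decomp} applies to $T$, and
$$\rank\pi(p_v)=\sum_{w\in T_*}n(w,v)\rank\pi(q_w)$$
for $v\in T$. For $v\notin T$ both sides are zero. If $w\in T_*$ is not a root, then \eqref{CK} gives $\pi(q_w)=\sum_{r(e)=w,\,s(e)\notin T}\pi(s_es_e^*)=0$. So we list each root $w\in T_*$ exactly $\rank\pi(q_w)$ times. The inequality follows by summing over $v$.
\end{proof}

\section{Finite quotients of graph C*-algebras}

The next lemma is a relative version of part of Schafhauser's theorem \cite{Sc}. We prove it by approximating with finite subgraphs, as in \cite{Sp}.

\begin{lemma}\label{tightfinite}
Let $(E,V)$ be a tight pair. Then $C^*(E,V)$ is finite. For each $v\in E^0$ there are integers $N_k$ and a homomorphism $\varphi\colon C^*(E,V)\to\prod M_{N_k}/\bigoplus M_{N_k}$ with $\varphi(p_v)\ne0$.
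\end{lemma}

\begin{proof}
Write $E$ as an increasing union of finite subgraphs $F_k$. Let $V_k$ be the set of $u\in V$ with $r^{-1}(u)\subset F_k^1$. Each pair $(F_k,V_k)$ is tight.

Let $A_k\subset C^*(E,V)$ be generated by the vertices and edges of $F_k$. It is a quotient of $C^*(F_k,V_k)$. By Theorem \ref{decomp}, applied to $(F_k,V_k)$ with $T=F_k^0$, it is therefore a finite direct sum of algebras $M_n\otimes C(Y)$ with $Y$ compact. So $A_k$ is finite. Since $\bigcup A_k$ is dense, eventually constant sequences define an embedding of $C^*(E,V)$ into $\prod A_k/\bigoplus A_k$. By Lemma \ref{finite}, $C^*(E,V)$ is finite.

We may assume that $v\in F_1^0$. A vertex of $F_k$ that is not a root of $(F_k,V_k)$ receives an edge of $F_k$ and lies on no cycle of $F_k$. Hence a backward walk from $v$ in the finite graph $F_k$ arrives at a root of this pair. Apply Lemma \ref{family} to that root, evaluating at $z=1$ if it lies on a cycle. We get an $(F_k,V_k)$-family of matrices in which the projection of $v$ is non-zero. Assign $0$ to the vertices and edges outside $F_k$. Each defining relation of $C^*(E,V)$ then holds for all large $k$, and this gives $\varphi$.
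\end{proof}

Now let $G$ be any graph. Let $H$ be the smallest hereditary and saturated set containing $s(f)$ for every entry $f$ to a cycle. Define
$$\tilde G^0=G^0\setminus H,\qquad\tilde G^1=\{e\in G^1\mid s(e)\notin H\}.$$
This is a subgraph because $H$ is hereditary. Crytser and Nagy \cite{CN} used it to study traces, and the word ``tight'' is borrowed from them. If $G^0$ is finite, the edges of $\tilde G$ are those that can be reached from a root, and these are the edges of the graph called $\tilde G$ in \cite{BS}.

Let $\tilde V$ be the set of vertices of $\tilde G$ that are regular in $G$ or lie on a cycle. No cycle of $\tilde G$ has an entry in $\tilde G$. Since $H$ is saturated, a regular vertex of $G$ outside $H$ is also regular in $\tilde G$. So $(\tilde G,\tilde V)$ is a tight pair, and its roots are those described in the Introduction. Put
$$\Cfin(G)=C^*(\tilde G,\tilde V).$$
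The next theorem says that this is the largest finite quotient of $C^*(G)$. The argument that entries vanish is the one in \cite[Lemma 5.3]{BS}.

\begin{theorem}\label{quotient}
The algebra $\Cfin(G)$ is finite. There is a surjective homomorphism $\alpha\colon C^*(G)\to\Cfin(G)$ through which every homomorphism from $C^*(G)$ to a finite C*-algebra factors.
\end{theorem}

\begin{proof}
Finiteness is Lemma \ref{tightfinite}. Let $\alpha$ send the generators belonging to $\tilde G$ to the corresponding generators of $\Cfin(G)$, and all others to $0$. At a regular vertex in $H$, both sides of \eqref{CK} go to $0$, since $H$ is hereditary. At a regular vertex outside $H$, \eqref{CK} goes to a relation of $\Cfin(G)$. The remaining relations are clearly preserved. So $\alpha$ is a well-defined surjection.

Let $\pi$ be a homomorphism from $C^*(G)$ to a finite C*-algebra. Let $c$ be a cycle starting at $w$, and let $e$ be its edge with range $w$. Since $s_c^*s_c=p_w$ and $s_cs_c^*\le s_es_e^*\le p_w$, finiteness gives
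\begin{equation}\label{cyc}
\pi(s_es_e^*)=\pi(p_w).
\end{equation}
Hence $\pi(s_f)=0$ and $\pi(p_{s(f)})=0$ for every other edge $f$ with range $w$. So the set $\{v\mid\pi(p_v)=0\}$ contains the sources of all entries. It is hereditary and saturated, and therefore contains $H$. Thus $\pi$ vanishes on all generators outside $\tilde G$.

Together with \eqref{cyc}, this shows that the images of the remaining generators form a $(\tilde G,\tilde V)$-family. The homomorphism $\tilde\pi$ defined by this family satisfies $\pi=\tilde\pi\alpha$.
\end{proof}

\section{Operator norm stability of graph C*-algebras}

\begin{definition}
Let $(E,V)$ be a tight pair and let $S\subset E^0$ be finite. A vertex $w$ is \emph{replaceable over $S$} if there is a list of roots $t_1,\dots,t_k$, $k\ge0$, with
\begin{equation}\label{replace}
\sum_in(t_i,v)=n(w,v)\ \text{ for all }v\in S,\qquad\sum_in(t_i)\le n(w).
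\end{equation}
\end{definition}

A root $w$ is always replaceable, by the list consisting of $w$ alone. For a tight pair our two conditions read as follows.
\begin{itemize}
\item[(A)] $n(w)<\infty$ for all $w\in E^0$.
\item[(B)] For each finite $S\subset E^0$, all but finitely many vertices are replaceable over $S$.
\end{itemize}
Under (A), every finite set of vertices is contained in a finite closed set. We say that a graph $G$ satisfies (A) or (B) if the pair $(\tilde G,\tilde V)$ does.

\begin{theorem}\label{necessary}
Let $(E,V)$ be a tight pair. If $C^*(E,V)$ is matricially semiprojective, then (A) and (B) hold, and every vertex can be reached from a root.
\end{theorem}

\begin{proof}
Let $v\in E^0$ and lift the homomorphism $\varphi$ of Lemma \ref{tightfinite}. Some coordinate $\pi$ of the lift has $\pi(p_v)\ne0$. By Corollary \ref{ranks}, $n(v)<\infty$ and $n(t,v)>0$ for some root $t$.

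Suppose that (B) fails for $S$. Let $w_1,w_2,\dots$ be distinct vertices that are not replaceable over $S$. They are not roots, so $D_{w_k}=M_{n(w_k)}$. By Lemma \ref{family}, each defining relation of $C^*(E,V)$ is satisfied by $p_v^{w_k},s_e^{w_k}$ for all but at most one $k$. Hence there is a homomorphism
$$\varphi\colon C^*(E,V)\to\prod M_{n(w_k)}\Big/\bigoplus M_{n(w_k)}$$
sending $p_v$ and $s_e$ to the classes of $(p_v^{w_k})_k$ and $(s_e^{w_k})_k$.

Let $(\pi_k)$ be a lift of $\varphi$. For large $k$ we have $\|\pi_k(p_v)-p_v^{w_k}\|<1$ for all $v\in S$, and so $\rank\pi_k(p_v)=n(w_k,v)$ for $v\in S$. Corollary \ref{ranks}, applied to $\pi_k$ with $N=n(w_k)$, now shows that $w_k$ is replaceable over $S$. This is a contradiction.
\end{proof}

For the converse we turn a list as in \eqref{replace} into a representation.

\begin{lemma}\label{extend}
Let $(E,V)$ be a tight pair satisfying (A), and let $S$ be a finite closed set. If $w$ is replaceable over $S$, then there is a homomorphism $\rho_w\colon C^*(E,V)\to D_w$ such that
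$$\rho_w(p_v)=p_v^w,\qquad\rho_w(s_e)=s_e^w\qquad\text{whenever }v,s(e)\in S.$$
\end{lemma}

\begin{proof}
If $w$ is a root, use Lemma \ref{family}. Otherwise $D_w=B(K)$ with $\dim K=n(w)$. Take roots $t_i$ as in \eqref{replace} and put $d(v)=\sum_in(t_i,v)$.

For $v\in S$, the space $K_v=p_v^wK$ has dimension $d(v)$. Since $\sum_vd(v)\le\dim K$, we can choose subspaces $K_v\subset K$ of dimension $d(v)$ for $v\notin S$ so that all the $K_v$, $v\in E^0$, are mutually orthogonal.

Fix $v\in E^0$. The operators $s_e^w$ with $r(e)=v$ and $s(e)\in S$ together form an isometry
$$\bigoplus_{r(e)=v,\ s(e)\in S}K_{s(e)}\to K_v.$$
(If $v\notin S$, there are no such edges, since $S$ is closed.) By \eqref{count} we have $\sum_{r(e)=v}d(s(e))\le d(v)$, with equality if $v\in V$. So this map extends to an isometry
$$U_v\colon\bigoplus_{r(e)=v}K_{s(e)}\to K_v,$$
which is onto when $v\in V$.

Let $\rho_w(p_v)$ be the projection onto $K_v$. Let $\rho_w(s_e)$ act on $K_{s(e)}$ as the restriction of $U_{r(e)}$ to the summand indexed by $e$, and let it vanish on $K_{s(e)}^\perp$. These operators form an $(E,V)$-family with the required values.
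\end{proof}

\begin{theorem}\label{sufficient}
If a tight pair $(E,V)$ satisfies (A) and (B), then $C^*(E,V)$ is weakly semiprojective.
\end{theorem}

\begin{proof}
Let $S$ be a finite closed set, and let $X$ be the finite set of vertices that are not replaceable over $S$. No vertex of $X$ is a root. So each of them belongs to $V$, lies on no cycle, and receives finitely many edges. Choose a finite closed set
$$T\supset S\cup X\cup s(r^{-1}(X)),$$
and let $\iota\colon D=\bigoplus_{w\in T_*}D_w\to C^*(E,V)$ be as in Theorem \ref{decomp}. If $w\in X$, then every edge with range $w$ starts in $T$. Hence $q_w=0$ by \eqref{CK}, and $\iota$ vanishes on $D_w$.

Put $\rho_w=0$ for $w\in X$, and take $\rho_w$ from Lemma \ref{extend} for $w\in T_*\setminus X$. Let $\rho=(\rho_w)_w\colon C^*(E,V)\to D$. If $v,s(e)\in S$, then $\rho(p_v)$ and $\rho(s_e)$ differ from $(p_v^w)_w$ and $(s_e^w)_w$ only in the summands with $w\in X$. Therefore
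\begin{equation}\label{fix}
\iota\rho(p_v)=p_v,\qquad\iota\rho(s_e)=s_e\qquad\text{whenever }v,s(e)\in S.
\end{equation}
The algebra $D$ is semiprojective, and $S$ can be chosen so that \eqref{fix} covers any given finite set of generators. Lemma \ref{retract} completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For a countable graph $G$ the following are equivalent.
\begin{enumerate}
\item $C^*(G)$ is matricially semiprojective.
\item $C^*(G)$ is weakly semiprojective with respect to all finite C*-algebras.
\item $\Cfin(G)$ is weakly semiprojective.
\item $G$ satisfies (A) and (B).
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (4)$\Rightarrow$(3) is Theorem \ref{sufficient}, and (2)$\Rightarrow$(1) is trivial.

(3)$\Rightarrow$(2). Let $\varphi\colon C^*(G)\to\prod B_k/\bigoplus B_k$ be a homomorphism with all $B_k$ finite. By Lemma \ref{finite} and Theorem \ref{quotient}, it factors as $\varphi=\tilde\varphi\alpha$. If $\psi$ lifts $\tilde\varphi$, then $\psi\alpha$ lifts $\varphi$.

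(1)$\Rightarrow$(4). Let $\varphi\colon\Cfin(G)\to\prod B_k/\bigoplus B_k$ be a homomorphism with all $B_k$ finite-dimensional, and let $(\pi_k)$ lift $\varphi\alpha$. By Theorem \ref{quotient}, $\pi_k=\tilde\pi_k\alpha$. Since $\alpha$ is onto, $(\tilde\pi_k)$ lifts $\varphi$. So $\Cfin(G)$ is matricially semiprojective, and Theorem \ref{necessary} applies.
\end{proof}

If no cycle has an entry, then $H=\emptyset$ and $\Cfin(G)=C^*(G)$. This gives the following.

\begin{corollary}
Suppose no cycle of $G$ has an entry. Then $C^*(G)$ is weakly semiprojective if and only if it is matricially semiprojective, if and only if $G$ satisfies (A) and (B).
\end{corollary}

\begin{corollary}\label{sp}
$\Cfin(G)$ is semiprojective if and only if $\tilde G$ is finite.
\end{corollary}

\begin{proof}
If $\tilde G$ is finite, then (A) and (B) hold. By \eqref{fix} with $S=\tilde G^0$, the algebra $\Cfin(G)$ is a retract of a semiprojective algebra, and hence is semiprojective.

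Conversely, suppose $\Cfin(G)$ is semiprojective. Let $F_k$ and $A_k$ be as in the proof of Lemma \ref{tightfinite}. A homomorphism from a semiprojective algebra to an inductive limit is homotopic to one that factors through a finite stage \cite[Theorem 3.1]{Bl}. So the identity of $\Cfin(G)$ is homotopic to a homomorphism with image in some $A_k$.

If $v\in\tilde G^0\setminus F_k^0$, then the projection $1_{A_k}+p_v$ is therefore equivalent to a subprojection of $1_{A_k}$. This is impossible, since $\Cfin(G)$ is finite and $p_v\ne0$ by Lemma \ref{tightfinite}. So $\tilde G^0$ is finite. Condition (A) holds by Theorem \ref{main}, so $\tilde G^1$ is finite too.
\end{proof}

\section{Special classes of graphs}

We first describe two classes for which the criterion involves no arithmetic. By a \emph{ray} we mean an infinite sequence $w_0,w_1,\dots$ of vertices of $\tilde G$, none of them a root, with an edge from $w_{j+1}$ to $w_j$ for each $j$. These vertices are distinct and regular. So a graph with finitely many regular vertices has no ray.

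\begin{corollary}\label{noray}
If $\tilde G$ has no ray, then $C^*(G)$ is matricially semiprojective if and only if (A) holds.
\end{corollary}

\begin{proof}
We show that (A) implies (B). Let $S\subset\tilde G^0$ be finite. Vertices that are not roots receive finitely many edges. By K\H{o}nig's lemma, only finitely many paths of $\tilde G$ end in $S$ and contain no root. So for all but finitely many $w$, every path from $w$ to $S$ contains a root.

Fix such a $w$ that is not itself a root. Let $\kappa_1,\dots,\kappa_k$ be the paths from $w$ whose last vertex is their only root, and put $t_i=r(\kappa_i)$. By Lemma \ref{paths}(1), the paths from $w$ that contain a root are exactly the paths $\mu\kappa_i$ with $\mu\in P(t_i)$, and these are simple and distinct. This gives \eqref{replace}.
\end{proof}

In our conventions, Bellier's theorem \cite{Be} reads as follows: $C^*(G)$ is RFD if and only if no cycle has an entry, (A) holds, and every vertex can be reached from a root. (He uses the opposite orientation, and his conditions a) and c) together amount to (A) by K\H{o}nig's lemma.)

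An \emph{oriented forest} is a graph that becomes a disjoint union of trees when directions are ignored. In particular it has no loops or multiple edges.

\begin{corollary}\label{forest}
If $G$ is an oriented forest, then $C^*(G)$ is matricially semiprojective if and only if it is RFD.
\end{corollary}

\begin{proof}
Here $\tilde G=G$. The ``only if'' part follows from Theorem \ref{necessary} and Bellier's theorem. Conversely, assume (A) and that every vertex can be reached from a root. We verify (B). After enlarging $S$, we may assume that it is closed and meets each component of $G$ in a connected or empty set.

Call an edge $e$ a \emph{gate} if $s(e)\notin S$ and $r(e)\in S$. Suppose a path $\kappa$ starts at $u$ and ends with a gate $e$. Then $\kappa$ meets $S$ only in its last vertex. In a tree there is only one such path from $u$ to a connected set. So every path from $u$ to $S$ begins with $\kappa$, and
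\begin{equation}\label{gate}
n(u,v)=n(r(e),v)\qquad(v\in S).
\end{equation}

Let $w\notin S$. If $S$ cannot be reached from $w$, the empty list replaces $w$. Otherwise let $\kappa$ be the path from $w$ that ends with a gate $e$. If $\kappa$ contains a root $t$, then $n(t)\le n(w)$, and $t$ replaces $w$ by \eqref{gate}.

It remains to treat those $w$ for which $\kappa$ contains no root. Only finitely many gates occur for these $w$, and only finitely many paths $\kappa$ of each length. For each of these gates $e$, fix a root $t_e$ from which $s(e)$ can be reached. By \eqref{gate}, $n(t_e,v)=n(w,v)$ for $v\in S$. Since $n(w)$ exceeds the length of $\kappa$, we have $n(t_e)\le n(w)$ for all but finitely many such $w$.
\end{proof}

Once multiple edges are allowed, each half of \eqref{replace} gives an obstruction of its own.

\begin{theorem}\label{arith}
Every $C^*(G_{a,b})$ is an RFD AF-algebra. It is matricially semiprojective if and only if $a\le b$ and every prime factor of $b$ divides $a$.
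\end{theorem}

\begin{proof}
The graph has no cycles, so its algebra is AF. Its roots are the $u_j$. For $i\le j$ we have
$$n(v_j,v_i)=a^{j-i},\qquad n(u_j,v_i)=ba^{j-i},$$
$$n(v_j)=1+a+\dots+a^j,\qquad n(u_j)=1+b\,n(v_j).$$
So (A) holds, and the algebra is RFD by Bellier's theorem.

Assume (B) and take $S=\{v_0\}$. Some $v_m$ is replaced by a list $u_{j_1},\dots,u_{j_k}$, and the equality in \eqref{replace} reads
$$a^m=\sum_iba^{j_i}.$$
Hence $b$ divides $a^m$. Suppose $b\le a-1$. Then $(a-1)n(u_j)=(a-1-b)+ba^{j+1}\ge ba^{j+1}$ for every $j$. Therefore
$$(a-1)\sum_in(u_{j_i})\ge a^{m+1}>a^{m+1}-1=(a-1)n(v_m),$$
which contradicts the inequality in \eqref{replace}. So $a\le b$.

Conversely, suppose that $a\le b$ and that $b$ divides a power of $a$. Given a finite set $S$, choose $j$ with $S\subset\{u_i,v_i\mid i<j\}$. For all large $m>j$, the number $k=a^{m-j}/b$ is an integer. Then $k\,n(u_j,v)=n(v_m,v)$ for $v\in S$, and
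$$k\,n(u_j)=\frac{a^{m-j}}b+a^{m-j}+\dots+a^m\le a^{m-j-1}+a^{m-j}+\dots+a^m\le n(v_m).$$
So $k$ copies of $u_j$ replace $v_m$. Thus (B) holds, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{amalgam}
Let $G=G_{1,2}$. For $i=0,1$, let $E_i$ consist of all vertices of $G$ and of the edges that end at some $v_j$ with $j\equiv i\pmod 2$. No vertex receives edges from both $E_0$ and $E_1$. So, as in \cite[Section 3]{BS}, the relations of $G$ are those of $E_0$ together with those of $E_1$, and
$$C^*(G)\cong C^*(E_0)\ast_{c_0(G^0)}C^*(E_1).$$
All components of $E_0$ and $E_1$ are finite, so both factors are matricially semiprojective by Corollary \ref{noray}. By Theorem \ref{arith}, $C^*(G)$ is not. Thus, with infinitely many vertices, stability need not pass from the factors of such a decomposition to the whole algebra.
\end{remark}

\end{document}
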